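\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\bn}{\bar\nabla}
\begin{document}
\title{PRESSURE OUTWEIGHS TENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pressure in a static container adds to its active mass, and the tension in
the walls subtracts from it. The two cancel when gravity is neglected. We
recall the history of this result and then determine the sign of the remainder
in Einstein's full theory, for bodies of any shape and any field strength.
Under the weak energy condition the remainder is never negative, and it is
positive as soon as the body contains some ordinary matter. Thus the total mass
is at least the Killing energy of the matter. Both the inequality and the
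amount of tension allowed are sharp. The proof constructs almost scalar-flat
slices, which replace those of Painlev\'e and Gullstrand in the absence of
symmetry.
\end{abstract}

\section{Historical Introduction}\label{S:i}

Max von Laue showed in his 1911 paper ``On the dynamics of the theory of
relativity'' \cite{Laue} that the stresses of a closed static system in flat
space integrate to zero. In Einstein's theory stresses are also sources of
gravity. Richard Tolman in 1930 \cite{Tol} and Edmund Whittaker in 1935
\cite{Whi} found for the active mass of a static body
\begin{equation}\label{i.1}
M=E+P,\qquad E=\int N\rho\,dV,\qquad P=\int 3Np\,dV .
\end{equation}
Here $N$ is the length of the time-like Killing vector, $\rho$ the energy
density, $3p$ the trace of the pressure tensor and $dV$ the proper volume
element. The first term is the conserved Killing energy of the matter. The
second led to Tolman's paradox: matter turning into radiation inside a box
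seems to double its mass.

Charles Misner and Peter Putnam explained in their 1959 paper ``Active
gravitational mass'' \cite{MP} that the tension in the walls restores $P=0$
if gravity is negligible. J\"urgen Ehlers, Istv\'an Ozsv\'ath and Engelbert
Schucking, in their 2005 paper ``Active mass under pressure'' \cite{EOS},
exhibited this cancellation for a spherical bubble and a circular disk. With
Yanwen Shang they then included gravity exactly for a spherical ball of
constant density in a membrane \cite{EOSS}.

Less is known without symmetry. Eric Gourgoulhon and Silvano Bonazzola gave an
exact virial identity in 1994 \cite{GB}, but its gravitational terms have no
evident sign. Joseph Katz, Donald Lynden-Bell and Ji\v r\'{\i} Bi\v c\'ak, in
``Gravitational energy in stationary spacetimes'' \cite{KLB}, compared $M$
with a different integral, that of $\rho$ without the factor $N$. Tetsuya
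Shiromizu and Hirotaka Yoshino \cite{SY} restricted fluid stars of
non-negative pressure by combining conformal transformations with the positive
mass theorem of Richard Schoen and Shing-Tung Yau \cite{PMT}.

This leaves the question whether a container of suitable shape, helped by
gravity, can cancel more than the pressure it holds. We show that it cannot,
provided no tension exceeds the energy density. We know of no earlier proof of
this outside spherical symmetry.

\section{Static Bodies in Einstein's Theory}\label{S:gr}

We put $G=c=1$ and write the metric as
\begin{equation}\label{gr.1}
ds^2=-N^2dt^2+g_{ij}\,dx^idx^j .
\end{equation}
By a \emph{static body} we mean a smooth function $N>0$ and a smooth metric
$g$ on a connected oriented 3-manifold without boundary. Outside a compact set
the manifold is to be the exterior of a ball in $\mathbb R^3$, with
\begin{equation}\label{gr.2}
N=1-\frac Mr+O(r^{-1-\delta}),\qquad
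g_{ij}=\Big(1+\frac{2M}r\Big)\delta_{ij}+O(r^{-1-\delta})
\end{equation}
for some $0<\delta\le1$, and corresponding decay of three derivatives. This is
the usual far field of an isolated source \cite{BS}, and $M$ is also its ADM
mass. We assume no symmetry of space and no equation of state.

Einstein's equations define the tensor $T$, with energy density $\rho$ and
pressure tensor $p_{ij}$, both $O(r^{-3-\delta})$. The principal pressures
$p_1,p_2,p_3$ have sum $3p$. Integration of the relativistic Poisson equation
$\Delta N=4\pi N(\rho+3p)$ gives (\ref{i.1}). The weak energy condition, that
no observer measures a negative energy density, reads
\begin{equation}\label{wec}
\rho\ge0,\qquad \rho+p_i\ge0\quad(i=1,2,3).
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Every static body that obeys
(\ref{wec}) has}
\begin{equation}\label{main}
P\ge0,\qquad\text{\emph{that is,}}\qquad M\ge\int N\rho\,dV .
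\end{equation}
\emph{If in addition the inequalities (\ref{wec}) are strict on a closed
coordinate ball $B$, then $P\ge c_B>0$, where $c_B$ depends only on $N$ and
$g$ in $B$.}
\medskip

A drop of ordinary fluid thus leaves a remainder that nothing built around it
can remove.

For comparison, here is what the standard conformal argument gives. Solve
$\Delta\varphi=2\pi\rho\varphi$ with $\varphi\to1$ at infinity. The metric
$\varphi^4g$ is scalar-flat, so its mass $M-\int\rho\varphi\,dV$ is
non-negative. If $\rho+6p\ge0$, the maximum principle gives $N\le\varphi$ and
hence (\ref{main}). In a wall under isotropic tension this condition allows
only a quarter of the tension permitted by (\ref{wec}). For a bubble of
radiation it requires the wall to have twice the energy of its contents.

\section{The spherical body}\label{S:sp}

The spherical case is elementary and shows that the theorem is sharp. For
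\begin{equation}
ds^2=-\Theta^2\Big(1-\frac{2m}r\Big)dt^2+\frac{dr^2}{1-2m/r}+r^2d\omega^2
\end{equation}
the field equations give $m'=4\pi r^2\rho$ and
$\Theta'/\Theta=4\pi r(\rho+p_r)/(1-2m/r)$. Then $E=\int\Theta\,dm$, and
integration by parts yields
\begin{equation}\label{sp.2}
P=\int_0^\infty m\,\Theta'\,dr
 =\frac12\int N\,\frac{2m/r}{1-2m/r}\,(\rho+p_r)\,dV .
\end{equation}
The tangential pressure is
\begin{equation}\label{sp.3}
p_\perp=p_r+\frac r2\Big(p_r'+(\rho+p_r)\frac{N'}N\Big).
\end{equation}

Take a smooth, non-increasing density of compact support with $2m<r$, and put
$p_r=-\rho$. Matter with this radial pressure is familiar from regular black
holes \cite{Dym}. It obeys (\ref{wec}) and has $P=0$, however close $2m/r$
comes to 1. So equality occurs in (\ref{main}) at every field strength. With a
density proportional to $(1+r^2)^{-2}$ it occurs even under the dominant
energy condition $|p_i|\le\rho$.

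If we put $p_r=-(1+\varepsilon)\rho$ instead, (\ref{sp.3}) gives
$p_\perp\ge-(1+C\varepsilon)\rho$, while (\ref{sp.2}) gives $P<0$. The theorem
therefore fails when tensions may exceed $\rho$ by any fixed fraction.

\section{The bubble of arbitrary shape}\label{S:bu}

Walls, plates and hoops of finite thickness are covered by the theorem as it
stands. In section~\ref{S:me} we extend it to closed membranes with surface
density $\sigma>0$ and principal tensions $\tau_1,\tau_2<\sigma$. For a fluid
with $\rho>0$ and $p\ge0$ in a bubble with surface tension $\tau<\sigma$ this
gives
\begin{equation}\label{bu.1}
M-\int N\rho\,dV-\oint N\sigma\,dA\;=\;\int3Np\,dV-\oint2N\tau\,dA\;>\;0 .
\end{equation}
The cancellation of \cite{EOS} is thus never complete for such a bubble.

It returns in the weak field limit by von Laue's argument. Contracting the
equilibrium condition $\nabla^j(Np_{ij})=-\rho\nabla_iN$ with a vector field
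$X=O(r)$, we get
\begin{equation}
\int Np^{ij}\nabla_iX_j\,dV=\int\rho\,X(N)\,dV .
\end{equation}
Suppose that $X(\log N)$ and the eigenvalues of $\nabla_{(i}X_{j)}-g_{ij}$
have modulus at most $\varepsilon<1$. In a weak field one takes
$X=x^i\partial_i$. Since $\sum|p_i|\le3p+6\rho$ by (\ref{wec}), we find
$P\le\varepsilon(P+7E)$, and with the theorem
\begin{equation}
0\le P\le\frac{7\varepsilon}{1-\varepsilon}\,E .
\end{equation}

\section{The active mass on a tilted slice}\label{S:ti}

Paul Painlev\'e and Allvar Gullstrand found that Schwarzschild's space-time has
flat slices. Jemal Guven and Niall \'O Murchadha, in ``Flat foliations of
spherically symmetric geometries'' \cite{GM}, studied such slices in the
presence of matter and noted that the mass is then carried by the extrinsic
curvature. Without symmetry we cannot expect flat slices, but we can ask for
vanishing scalar curvature.

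For a space-like graph $t=u(x)$ we put
\begin{equation}\label{ti.1}
v=N|\nabla u|<1,\qquad \gamma=(1-v^2)^{-1/2},\qquad s=\gamma v,\qquad
\nu=\nabla u/|\nabla u| .
\end{equation}
Its metric is $\hat g=g-N^2du^2$, with connection $D$ and Laplacian
$\hat\Delta$. We write $H$ for its mean curvature. Let $\Omega_R$ be the
compact region inside a large coordinate sphere $S_R$, and let $h>0$ be the
mean curvature of $S_R$ in the metric $g$.

Suppose that $u$ vanishes on $S_R$ and increases outwards there. We show in
section~\ref{S:ki} that $S_R$ has mean curvature $\gamma h$ in the metric
$\hat g$, and that
\begin{equation}\label{flux}
\oint_{S_R}Ns^2h\,dA=\int_{\Omega_R}N\Big(16\pi\rho
 +8\pi s^2(\rho+p_{\nu\nu})-\Scal\hat g\Big)dV .
\end{equation}
Sections \ref{S:eq} to \ref{S:cu} prove that the required slices exist.

\medskip\noindent\textbf{Proposition.} \emph{Let a static body obey
(\ref{wec}), let $0<\eta<1/4$, and let $R$ be sufficiently large. For all
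sufficiently small $\epsilon>0$ there is a smooth space-like graph over
$\Omega_R$ with the following properties.}
\begin{enumerate}
\item[(i)] \emph{$\Scal\hat g=-2\epsilon$ and $H>0$.}
\item[(ii)] \emph{On $S_R$ we have $u=0$, $\partial_ru>0$ and $v\le3\eta$.}
\item[(iii)] \emph{There is a function $0<\chi\le1$, equal to 1 on $S_R$, with
$\hat\Delta\chi\ge c>0$ and $|D\chi|\le C$, where $c$ and $C$ do not depend on
$\epsilon$.}
\end{enumerate}

We also need two published results. For a closed surface of positive Gauss
curvature, let $h_0$ be the mean curvature of its isometric image in Euclidean
space. Yuguang Shi and Luen-Fai Tam \cite{ST} proved that if the surface bounds
a compact oriented 3-manifold of non-negative scalar curvature, in which it has
mean curvature $h'>0$, then $\oint h'\,dA\le\oint h_0\,dA$. With Xu-Qian Fan
\cite[Theorem 1.1]{FST} they proved, under decay conditions weaker than
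(\ref{gr.2}), that
\begin{equation}\label{ti.3}
M_R:=\frac1{8\pi}\oint_{S_R}(h_0-h)\,dA\longrightarrow M\qquad(R\to\infty).
\end{equation}

The theorem now follows. Put $\varphi=1+\epsilon(1-\chi)/c$. For small
$\epsilon$ the metric $\varphi^4\hat g$ has scalar curvature
$\varphi^{-5}(-8\hat\Delta\varphi-2\epsilon\varphi)\ge0$. It induces on $S_R$
the same metric as $g$, and the mean curvature $\gamma h+O(\epsilon)>0$.
Therefore
\begin{equation}
\oint_{S_R}(\gamma-1)h\,dA\le8\pi M_R+O(\epsilon).
\end{equation}
We insert $s^2=(\gamma+1)(\gamma-1)$ into (\ref{flux}) and obtain, with
$\gamma_\eta=(1-9\eta^2)^{-1/2}$,
\begin{equation}\label{ti.5}
\int_{\Omega_R}N\rho\,dV+\frac12\int_{\Omega_R}Ns^2(\rho+p_{\nu\nu})\,dV
\le\frac{1+\gamma_\eta}2\,\big(M_R+O(\epsilon)\big)\max_{S_R}N .
\end{equation}
The second integrand is non-negative; in spherical symmetry it is that of
(\ref{sp.2}). Letting first $\epsilon\to0$, then $R\to\infty$ and finally
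$\eta\to0$, we get $E\le M$.

For the second statement let $B$ be given by $|y|\le1$ in local coordinates,
and suppose that the oscillation of $u$ on $B$ is less than a small number
$b$. Then $u-b|y|^2$ has an interior maximum. There $|\nabla u|\le Cb$ and
$\nabla^2u\le Cb\,g$, so that $0<H\le Cb$ by (\ref{ki.2}) below, with $C$
determined by $B$. But the constraint (\ref{ki.4}) gives $H^2\ge16\pi\rho$.
Hence the oscillation of $u$ has a positive lower bound determined by $B$.

Since $|\nabla u|<1/N$, the same is true of $\int_B|\nabla u|^2dV$. Otherwise a
sequence of such functions, normalized to vanish at the center, would by the
Arzel\`a--Ascoli theorem have a subsequence tending uniformly to zero. As
$s\ge N|\nabla u|$, the second term of (\ref{ti.5}) is at least some $c_B>0$,
and the same limits give $E+c_B\le M$.

\section{Conclusion}\label{S:con}

For a body that obeys the weak energy condition, gravity can disturb the
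balance of pressure and tension in one direction only. The stresses never
lower the active mass below the Killing energy of the matter. They can cancel
exactly only if, at every point with $\rho>0$, one principal tension equals
the energy density.

We have not shown that all bodies with $P=0$ are spherical, and our constant
$c_B$ is not explicit. Horizons and rotation are not treated. The remaining
sections supply the derivations that were postponed.

\section{Killing's Equation on a Tilted Slice}\label{S:ki}

We write $\langle\,,\rangle$ and $\bn$ for the metric and connection of
space-time, and $e_0=\partial_t/N$. Where $\nabla u\ne0$, let $e_2,e_3$ be an
orthonormal frame on the level surface of $u$. Let $A_{ab}$ be the second
fundamental form of this surface with respect to $g$ and $\nu$, and $h$ its
trace. The future normal of the graph and its remaining tangent vector are
\begin{equation}\label{ki.1}
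n=\gamma e_0+s\nu,\qquad e_1=se_0+\gamma\nu .
\end{equation}
From $\bn_t\partial_t=N\nabla N$ and $\bn_i\partial_t=(N_i/N)\partial_t$ we
find for $k(X,Y)=\langle\bn_Xn,Y\rangle$ the coordinate expression
\begin{equation}\label{ki.2}
k_{ij}=\gamma\big(N\nabla_i\nabla_ju+u_iN_j+u_jN_i
        -N^2g(\nabla u,\nabla N)\,u_iu_j\big).
\end{equation}
In the frame $e_1,e_2,e_3$ this reads
\begin{equation}\label{ki.3}
k_{11}=\frac{\partial_\nu(Ns)}N,\qquad k_{1a}=\frac{\partial_as}\gamma,\qquad
k_{ab}=sA_{ab}\qquad(a,b=2,3).
\end{equation}
Since $\bn_ae_0=0$, the level surface has mean curvature
$\sum_a\langle\bn_ae_1,e_a\rangle=\gamma h$ in the graph.

Put $\sigma_2=\frac12(H^2-|k|^2)$ and $F=H\hat g-k$. The constraint equations
are
\begin{equation}\label{ki.4}
2\sigma_2=16\pi T(n,n)-\Scal\hat g,\qquad D^jF_{ij}=-8\pi T(e_i,n),
\end{equation}
where
\begin{equation}
T(n,n)=\rho+s^2(\rho+p_{\nu\nu}),\qquad T(e_1,n)=s\gamma(\rho+p_{\nu\nu}).
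\end{equation}
The Killing vector splits as $\partial_t=\alpha n-\beta$ with $\alpha=N\gamma$
and $\beta=Nse_1$. The tangential part of Killing's equation is
$D_{(i}\beta_{j)}=\alpha k_{ij}$. Since $F^{ij}k_{ij}=2\sigma_2$, we have
\begin{align}
D_i(F^{ij}\beta_j)&=2\alpha\sigma_2-8\pi T(\beta,n)\nonumber\\
&=N\gamma\Big(16\pi\rho+8\pi s^2(\rho+p_{\nu\nu})-\Scal\hat g\Big).
\end{align}
This holds also where $\nabla u=0$, the terms with $s$ being zero there. The
volume element of $\hat g$ is $dV/\gamma$, and $F(\beta,e_1)=Ns^2h$. Gauss'
theorem gives (\ref{flux}). Mau-Kwong George Lam used a divergence identity of
this kind for the mass of graphs in Euclidean space \cite{Lam}.

\section{The equation for the slice}\label{S:eq}

By (\ref{ki.4}) we have to solve $\sigma_2=8\pi T(n,n)+\epsilon$. Pierre Bayard
\cite{Bay} and John Urbas \cite{Urb} treated the Dirichlet problem for
$\sigma_2$ in Minkowski space. Claus Gerhardt \cite{Ger} treated closed slices
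in curved space-times, assuming barriers and a strictly convex function, and
pointed out the role of the weak energy condition for the sign of the
right-hand side. These results do not cover our problem, so we derive the
estimates in full.

Let $\Gamma$ be the convex cone of symmetric tensors with $H>|k|$. We call $u$
\emph{admissible} if its graph is space-like with $k\in\Gamma$. On $\Gamma$
the function $\sqrt{\sigma_2}$ is concave, and $F$ is positive definite with
trace $2H$. Adding a non-negative tensor preserves $\Gamma$ and does not
decrease $\sigma_2$. Two facts follow from (\ref{ki.2}). An admissible function
has no interior maximum. And if one admissible function touches another from
below, then at the point of contact it has the same normal and no greater
$\sigma_2$. We refer to the second fact as \emph{comparison}.

Let $\kappa_i$ be the eigenvalues of $k$, let $F_i=H-\kappa_i$, and put
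$Q=\sum F_i\kappa_i^2\ge0$. In three dimensions
$F_i\kappa_i^2=\sigma_2\kappa_i-\kappa_1\kappa_2\kappa_3$. Hence
\begin{equation}\label{eq.1}
Q=H\sigma_2-3\kappa_1\kappa_2\kappa_3,\qquad
F_i\kappa_i^2\ge\tfrac13Q-2\sigma_2H .
\end{equation}
If the least eigenvalue $\kappa_3$ is negative, then
$\kappa_1\kappa_2=\sigma_2+|\kappa_3|F_3$, and so
\begin{equation}\label{eq.2}
Q\ge3\kappa_3^2F_3,\qquad F_3=H+|\kappa_3|=\max F_i .
\end{equation}

In section~\ref{S:li} we construct a smooth function $w$ on $\Omega_R$ such
that $w=0$ and $\partial_rw>0$ on $S_R$, and $bw$ is admissible for all
$0<b\le1$. Choose $b_0$ so small that the value $q_0(x)>0$ of $\sigma_2$ for
$b_0w$ obeys $q_0\le\epsilon$ and $|\nabla q_0|\le1$. For $0\le\theta\le1$
consider
\begin{equation}\label{path}
\sigma_2=f:=8\pi\theta\,T(n,n)+q,\qquad q=\theta\epsilon+(1-\theta)q_0,\qquad
u|_{S_R}=0 .
\end{equation}
By (\ref{wec}) we have $f\ge q>0$. Also $f=\mathcal T(n,n)$ for the smooth
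tensor $\mathcal T=8\pi\theta T-q\langle\,,\rangle$, so that
\begin{equation}\label{eq.4}
D_if=(\bn_i\mathcal T)(n,n)+2k_{il}\,\mathcal T(e_l,n).
\end{equation}

For $\theta=0$ the function $b_0w$ is an admissible solution. The equation does
not contain $u$ undifferentiated. Its linearization is therefore elliptic
without a term of order zero, and the set of $\theta$ with an admissible
solution is open.

We shall bound $u$, $\gamma$ and $H$ independently of $\theta$. The equation
$\sqrt{\sigma_2}=\sqrt f$ is then uniformly elliptic and concave in the second
derivatives. The Evans--Krylov estimates up to the boundary and Schauder's
theory \cite{Kry,GT} bound all derivatives. The set of $\theta$ is thus closed,
and $\theta=1$ gives part (i) of the proposition.

\section{Light fronts}\label{S:li}

Light rays project to geodesics of the optical metric $N^{-2}g$. Let $d$ be the
optical distance from $S_R$ in $\Omega_R$, with $R$ so large that $S_R$ is
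strictly convex. The function $d$ need not be smooth. We claim that at each
point $x$ the function $-d$ is touched from below by a smooth local function
$\psi$ with $N|\nabla\psi|=1$, whose level surface obeys at $x$
\begin{equation}\label{li.1}
h\ge c>0,\qquad A\ge-C .
\end{equation}
The constants do not depend on $x$.

In a thin collar of $S_R$ we take $\psi=-d$. Elsewhere we use Eugenio Calabi's
device \cite{Cal}. Join $x$ to $S_R$ by a shortest optical geodesic. Near its
foot point replace $S_R$ by a surface that touches it from outside and has
there half its second fundamental form. The geodesic has no focal point of
$S_R$ before $x$, and so it has none of the flatter surface up to and including
$x$. The length $-\psi$ of the nearby normal rays from the new surface is then
smooth. It is at least $d$, because these rays cross $S_R$.

The field $\bn(\psi-t)=(e_0+\nu)/N$ is tangent to an affinely parametrized,
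twist-free family of light rays with expansion $h/N$. By Raychaudhuri's
equation and (\ref{wec}), $h/N$ does not increase outwards, a monotonicity also
used by Simon Brendle \cite{Bre}. This gives the first bound in (\ref{li.1}).
The optical shape operator $\mathcal A$ obeys the Riccati equation
$\dot{\mathcal A}=\mathcal A^2+\text{curvature}\ge-C$ in the inward direction,
and $A=\mathcal A/N+\partial_\nu\log N$. This gives the second.

From (\ref{li.1}) we get $\det A\ge-Ch$. For large $\Lambda$, therefore,
\begin{equation}\label{li.2}
K_\Lambda:=\diag\Big(\frac{\Lambda+\partial_\nu N}N,\,A\Big)\in\Gamma,\qquad
\sigma_2(K_\Lambda)\ge c\Lambda .
\end{equation}
The linear part of (\ref{ki.2}) is
$\KK u=N\nabla^2u+dN\otimes du+du\otimes dN$, and
$\KK e^{\Lambda\psi}=\Lambda e^{\Lambda\psi}K_\Lambda$.

We now smooth $w_0=e^{-\Lambda d}$ by Rolf Richberg's method \cite{Ric}. On the
collar $d\le2d_0$ take $\varphi_0=w_0+\delta_0(d_0-d)$. Around each $x$ with
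$d\ge d_0$ choose a small coordinate ball $|y|\le1$ that misses $S_R$, and take
there $\varphi_x=e^{\Lambda\psi}+\delta_x(\frac12-|y|^2)$. For small
$\delta_0,\delta_x>0$ all these functions have $\KK\varphi\in\Gamma$. Each lies
strictly below $w_0$ on the edge of its domain, apart from $S_R$, and finitely
many of the open sets $\{\varphi_j>w_0\}$ cover $\Omega_R$.

Let $w=\mathcal M(\varphi_0,\varphi_1,\dots)$, where $\mathcal M$ is the
maximum function mollified with a sufficiently narrow even kernel. Near the
edge of its domain a function $\varphi_j$ does not contribute, so $w$ is
smooth. It equals $\varphi_0$ near $S_R$. The function $\mathcal M$ is convex,
with partial derivatives $\mathcal M_j\ge0$ of sum 1, and hence
\begin{equation}
\KK w=\sum\mathcal M_j\,\KK\varphi_j
 +N\sum\mathcal M_{jl}\,d\varphi_j\otimes d\varphi_l\in\Gamma .
\end{equation}
We subtract the boundary value from $w$. The shape operator of the graph of
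$bw$ is $b\,\KK w+O(b^3)$, so a small multiple of $w$ has the properties
announced in section~\ref{S:eq}. In particular $w<0$ inside $\Omega_R$.

\section{Barriers}\label{S:ba}

From now on $u$ is an admissible solution of (\ref{path}). Choose $b$ so small
that $bw$ has $\sigma_2<q$ for all $\theta$. By comparison $u-bw$ has no
interior maximum. Thus $u\le bw\le0$, and
\begin{equation}\label{ba.1}
\partial_ru>0,\qquad s\ge c(\epsilon)>0\qquad\text{on }S_R .
\end{equation}

For a lower bound fix a large radius $R_0$, independent of $R$. Let $\zeta$ be
the optical distance from $S_{R_0}$, counted negative inside, and put
$\varrho=R_0+\zeta$ outside. Here $o(1)$ will denote terms that tend to zero
with $1/R_0$, uniformly for $r\ge R_0$.

The optical Hessian of $r^2$ is $2+o(1)$, so $r=(1+o(1))\varrho$ along the
outward normal rays. The Riccati equation takes the form
\begin{equation}
\varrho\,\frac{d}{d\varrho}(\varrho\mathcal A)
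 =\varrho\mathcal A-(\varrho\mathcal A)^2+O(1/\varrho),
\end{equation}
which keeps the eigenvalues of $\varrho\mathcal A$ at $1+o(1)$. There are no
focal points. The normal exponential map is a proper local diffeomorphism onto
the exterior and is one-to-one over $S_{R_0}$, so it is a diffeomorphism. Thus
$\zeta$ is smooth for $r\ge R_0$, with $\varrho A=1+o(1)$.

Define $U(\zeta)$ by $U(0)=0$ and $U'=s/\sqrt{1+s^2}$, where
\begin{equation}
s=s_0e^{\Lambda\zeta}\quad(\zeta\le0),\qquad
s=s_0(R_0/\varrho)^{1/4}\quad(\zeta\ge0).
\end{equation}
The constant $s_0$ is chosen last, so that $s\ge1$ on $\Omega_{R_0}$. Outside,
(\ref{ki.3}) gives
\begin{equation}
k=\frac s\varrho\Big(\diag(-\tfrac14,1,1)+o(1)\Big)\in\Gamma,\qquad
\sigma_2\ge\frac{s^2}{4\varrho^2}\ge\frac{R_0\gamma^2}{8\varrho^3},
\end{equation}
since $s^2/\gamma^2\ge\frac12\min(1,s^2)$. As
$T(n,n)\le C\gamma^2\varrho^{-3}$, we have $\sigma_2\ge16\pi T(n,n)$ there
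when $R_0$ is large.

Inside, we use section~\ref{S:li} for $S_{R_0}$. The function $U(\zeta)$ is
touched from below by $U(\psi)$, which has $k=sK_\Lambda$ and
$\sigma_2\ge c\Lambda\gamma^2/2$. For large $\Lambda$ this exceeds
$8\pi T(n,n)+1$. On $S_{R_0}$ itself the outer formula, continued inwards,
touches $U(\zeta)$ from below, because it has the larger slope for $\zeta<0$.

At every point of $\Omega_R$, then, $U(\zeta)$ is touched from below by an
admissible function with $\sigma_2>8\pi T(n,n)+\epsilon$, once $\epsilon$ is
small for the given $R$. By comparison $U(\zeta)-u$ has no interior maximum.
Since $U=O(\varrho^{3/4})$,
\begin{equation}\label{ba.5}
-CR^{3/4}\le u\le0
\end{equation}
with $C$ independent of $R$, $\epsilon$ and $\theta$.

Finally take $u_1=\eta(r^2-R^2)/R$ on $R/2\le r\le R$. After rescaling by $R$
its graph tends, as $R\to\infty$, to a strictly convex space-like paraboloid in
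Minkowski space. So it is admissible with $\sigma_2\ge c(\eta)R^{-2}$, whereas
$f\le CR^{-3}+\epsilon$ on it. For large $R$ we have $u_1\le u$ at $r=R/2$ by
(\ref{ba.5}). Comparison gives $u_1\le u$ on the whole annulus, and hence
$v\le3\eta$ on $S_R$. This proves part (ii).

\section{The bound on the tilt}\label{S:gd}

We now keep $R$ fixed. In this section the constants are independent of
$\epsilon$ and $\theta$. Put $\LL=F^{ij}D_iD_j$. For a function $\phi$ on
space-time
\begin{equation}\label{gd.1}
D_iD_j\phi=\bn_i\bn_j\phi+k_{ij}\,n(\phi).
\end{equation}
For a vector field $Z$ with tangential part $Z^\top=Z^le_l$, the function
$z=\langle Z,n\rangle$ obeys
\begin{equation}\label{gd.2}
D_iz=\langle\bn_iZ,n\rangle+k_{il}Z^l .
\end{equation}
Differentiating again and using Codazzi's equation, with $\mathrm{Rm}$ the
curvature of space-time, we get
\begin{align}\label{gd.3}
\LL z={}&zQ+Z^lD_lf+2F^{ij}k_{jl}\langle\bn_iZ,e_l\rangle
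         +2f\langle\bn_nZ,n\rangle\nonumber\\
 &+F^{ij}\big(\langle\bn_i\bn_jZ,n\rangle
         +\langle\mathrm{Rm}(e_j,Z^\top)n,e_i\rangle\big).
\end{align}

Take $Z=-\partial_t$, so that $z=\alpha$ and $Z^\top=Nse_1$. The third and
fourth terms vanish by Killing's equation. In the static frame the vectors
$n,e_1,e_2,e_3$ are $O(\gamma)$. So are their exterior products in pairs,
because $n\wedge e_1=e_0\wedge\nu$. Consequently
\begin{equation}\label{gd.4}
D_i\alpha=Nsk_{i1}+O(\gamma),\qquad
\LL\alpha=\alpha Q+NsD_1f+O(\gamma^3H).
\end{equation}
From (\ref{gd.1}) with $\phi=t$ we also have $\LL u\ge-C\gamma^2H$.

As in Robert Bartnik's estimate for maximal slices \cite{Bar}, consider
$\log\alpha+\lambda u$ with a large constant $\lambda$. Suppose that it has an
interior maximum with $\gamma\ge2$, and put $a=\lambda\gamma/N$. Since
$Du=se_1/N$, we have there
\begin{equation}
|D\log\alpha|\le a,\qquad k_{i1}=-a\,\delta_{i1}+O(1),\qquad
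D_1f=O(\lambda\gamma^3),
\end{equation}
the last by (\ref{eq.4}). Hence $-\kappa_3\ge a-C\ge\gamma$. With (\ref{eq.2})
we obtain
\begin{align}
0\ge\LL(\log\alpha+\lambda u)
 &\ge Q-F_3a^2-C\lambda\gamma^2(H+\gamma)\nonumber\\
 &\ge F_3\big(3(a-C)^2-a^2-C\lambda\gamma^2\big).
\end{align}
This is impossible for large $\lambda$. On $S_R$ we know that $\gamma\le2$. So
the maximum is attained where $\gamma\le2$, and (\ref{ba.5}) gives a bound
$\gamma\le\gamma_0$ on $\Omega_R$.

\section{An auxiliary function}\label{S:au}

The level sets of $\phi=t+w$ are the time reflections of the graph of $w$ and
its translates. The restriction $k'$ of $\bn^2\phi$ to a level set is therefore
a positive multiple of the second fundamental form of that graph, and lies in
$\Gamma$. Also $n(\phi)>0$ for every future time-like $n$.

Consider the compact set of all points of $\Omega_R$, normals $n$ with
$\gamma\le\gamma_0$, and symmetric tensors $k$ on $n^\perp$ with $|k|\le H=1$.
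On this set $F\ge0$. We claim that $F^{ij}\bn_i\bn_j\phi>0$ wherever
$F^{ij}\phi_i\phi_j=0$.

If $F$ is definite, $n^\perp$ is tangent to the level set, and
$F^{ij}k'_{ij}\ge\operatorname{tr}k'-|k'|>0$. Otherwise $k$ has eigenvalues
$1,0,0$, and $F$ is the projection onto a 2-plane tangent to the level set. The
trace of $k'$ over that plane is again at least $\operatorname{tr}k'-|k'|$.

By compactness $F^{ij}(\bn_i\bn_j\phi+\mu\phi_i\phi_j)\ge c>0$ on the whole set
for some large $\mu$. We restrict $e^{\mu\phi}$ to our slice and call it
$\chi=e^{\mu(u+w)}$. Applying the last inequality to $k/H$ and to $\hat g/3$,
and using (\ref{gd.1}) and (\ref{ba.5}), we find
\begin{equation}\label{au.1}
\LL\chi\ge cH,\qquad\hat\Delta\chi\ge c,\qquad|D\chi|\le C .
\end{equation}
The constants are independent of $\epsilon$ and $\theta$. This proves
part (iii).

\section{The bound on the curvature}\label{S:cu}

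Constants may now depend on $\epsilon$, but not on $\theta$. We have
$c\le f\le C$, $H\ge c$ and $|Df|\le CH$.

At the boundary we use a barrier with a quadratic gradient term, an idea of
Nina Ivochkina \cite{Ivo}. Let $Z_1,Z_2,Z_3$ generate the coordinate rotations
on $R/2\le r\le R$. The functions $z_m=\langle Z_m,n\rangle$ vanish on $S_R$,
and (\ref{gd.3}) gives
\begin{equation}
\LL z_m=z_mQ+O\big(\sqrt{HQ}+H\big).
\end{equation}
Since $\sum|Z_m^\top|^2\ge\sum|Z_m|^2\ge c$, equations (\ref{gd.2}) and
(\ref{eq.1}) show that $\sum F(Dz_m,Dz_m)\ge cQ-CH$. It follows that
$\LL\sum z_m^2\ge cQ-CH$. Choosing first $\lambda$ and then $\lambda'$ large,
we can arrange that the functions
\begin{equation}
\pm z_j+\lambda\sum z_m^2+\lambda'(\chi-1)
\end{equation}
are subsolutions of $\LL$ and negative at $r=R/2$, where $\chi\le e^{\mu w}<1$.
They vanish on $S_R$, so their outward derivatives there are non-negative. This
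bounds $D_1z_j$, and by (\ref{gd.2}) it bounds $k_{12}$ and $k_{13}$. On $S_R$
the equation reads
\begin{equation}
f=sh\,k_{11}+s^2\det A-k_{12}^2-k_{13}^2 .
\end{equation}
With (\ref{ba.1}) this bounds $k_{11}$, and hence $H$, on $S_R$.

In the interior we commute derivatives by the equations of Gauss and Codazzi:
\begin{equation}
\hat\Delta k_{ij}=D_iD_jH-Hk_{il}k_{lj}+|k|^2k_{ij}+O(H).
\end{equation}
The Laplacian of $\sigma_2=f$ is
$F^{ij}\hat\Delta k_{ij}+|DH|^2-|Dk|^2=\hat\Delta f$. By (\ref{eq.4}) and
Codazzi's equation $\hat\Delta f=O(|DH|+H^2)$. Dropping the term $HQ\ge0$, we
obtain
\begin{equation}\label{cu.5}
\LL H\ge|Dk|^2-|DH|^2-C|DH|-CH^2 .
\end{equation}

We need an inequality of the Jacobi type known for the Hessian equation in
three dimensions \cite{Qiu}. Choose a frame in which $k$ is diagonal, with its
eigenvalues in any order. Let $W_{ijl}$ be the totally symmetric part of
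$D_lk_{ij}$. Then $W=Dk+O(1)$ and
\begin{equation}\label{cu.6}
|Dk|^2\ge|W|^2\ge\sum_l\Big(W_{lll}^2+3\sum_{i\ne l}W_{iil}^2\Big).
\end{equation}
For the term $l=3$ put
\begin{gather*}
x=F_3/H,\qquad y=(F_1-F_2)/2H,\qquad W_\pm=W_{113}\pm W_{223},\\
X=\sum_iW_{ii3}=D_3H+O(1),\qquad
Y=\frac1H\sum_iF_iW_{ii3}=\frac{D_3f}H+O(1)=O(1).
\end{gather*}
Then $Y=xX+(1-\frac32x)W_++yW_-$. Moreover $x-\frac34x^2-y^2=f/H^2>0$, so that
$0<x<4/3$. Completing the squares in $W_\pm$, we find
\begin{align}
&W_{333}^2+3W_{113}^2+3W_{223}^2-(1+x)X^2+2(1+x)XY\nonumber\\
&\quad=x(1+2x)X^2-x(1+3x)XW_++\tfrac52W_+^2+2(1+x)yXW_-+\tfrac32W_-^2\nonumber\\
&\quad\ge xX^2\Big(1+2x-\tfrac1{10}x(1+3x)^2
      -\tfrac23(1+x)^2(1-\tfrac34x)\Big)\nonumber\\
&\quad=\tfrac1{15}\,xX^2\big(5+2x(4-3x)(2+x)\big)\ge0 .
\end{align}
The terms $l=1,2$ are treated in the same way. Summing, we get
\begin{equation}
|Dk|^2\ge|DH|^2+\frac{F(DH,DH)}H-C(1+|DH|),
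\end{equation}
and (\ref{cu.5}) becomes $\LL\log H\ge-C|D\log H|-CH$.

At an interior maximum of $\log H+\lambda\chi$ we have
$|D\log H|\le C\lambda$, and therefore by (\ref{au.1})
\begin{equation}
0\ge(c\lambda-C)H-C\lambda .
\end{equation}
For large $\lambda$ this bounds $H$ at that point. Together with the boundary
estimate it bounds $H$ on $\Omega_R$. The proposition, and with it the theorem,
is proved.

\section{Smoothing a membrane}\label{S:me}

Near a closed two-sided membrane write the space-time metric in Gaussian
coordinates as $d\ell^2+G(\ell)$. We assume that $G$ is continuous and smooth
up to each side, and that (\ref{wec}) holds off the membrane. Let $G'$ jump by
$2J$ at $\ell=0$. The Einstein tensor is affine in $G''$, and the surface
tensor $I$ of Kornel Lanczos and Werner Israel \cite{Isr} is the coefficient of
$\delta(\ell)$ that results from $G''=2J\delta(\ell)$. If $\sigma>0$ and
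$\tau_1,\tau_2<\sigma$, then for all causal vectors $V$, in the static frame,
\begin{equation}\label{me.1}
I(V,V)\ge\min(\sigma,\sigma-\tau_1,\sigma-\tau_2)\,(V^0)^2\ge c\,(V^0)^2 .
\end{equation}

Choose a smooth function $\omega_1$ on $[0,\infty)$ that vanishes on
$[1,\infty)$, with $\omega_1'(0)=-1$ and with $\omega_1''$ positive and
decreasing on $[0,1)$. Replace $G$ by $G+\omega J$, where
$\omega=b\,\omega_1(|\ell|/b)$. The new metric is static and has continuous
first derivatives. For $\ell\ne0$ we have $|\omega'|\le\min(1,b\omega'')$ and
$0\le\omega\le b^2\omega''$. The frame components of $T$ therefore change by
\begin{equation}
\tfrac12\,\omega''\,\big(I+O(b)\big).
\end{equation}
By (\ref{me.1}) the condition (\ref{wec}) holds for small $b$, and it holds
strictly on both sides of $\ell=0$. A sufficiently narrow mollification near
$\ell=0$ replaces $T$ by local averages, up to uniformly small errors. It thus
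produces a smooth static body that obeys (\ref{wec}).

The mass $M$ is unchanged, and so are the fields in any ball $B$ away from the
membrane. As $b\to0$ the function $\frac12\omega''$ tends to $\delta(\ell)$, so
$E$ and $P$ tend to their values for the body with the membrane. Both parts of
the theorem pass to the limit, and (\ref{bu.1}) follows.

\end{document}
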